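\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lt}{(\!(t)\!)}
\newcommand{\pt}{[\![t]\!]}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\mN}{\mathbb N}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
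\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Placid loop spaces and lattices in Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi, Sakellaridis and Venkatesh suggested that the loop space of every smooth affine $G$-variety might be placid. We show that this is false. In characteristic zero, we prove that a loop space is placid exactly when its tangent Tate module has an invariant lattice over each bounded part. For a symmetric variety of a simply connected group, this happens if and only if the variety is a product of groups, quadrics and copies of $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$ and $E_6/F_4$. The loop space of $\GL_{p+q}/(\GL_p\times\GL_q)$, with $p\geq1$ and $q\geq2$, is not placid even if one forgets the group action and the nilpotents.
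\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The loop space $LX\colon R\mapsto X(R\lt)$ of an affine variety $X$ is an ind-scheme of ind-infinite type. The standard way to do sheaf theory on such an object goes back to \cite{KV1} and was developed in \cite{Ras}. One asks that it be \emph{placid}: a union, along finitely presented closed embeddings, of schemes that are limits of finite type schemes with smooth affine transition maps. If a group $G$ acts on $X$, one wants this presentation to be equivariant for the arc group $L^+G$. Vector spaces and algebraic groups have placid loop spaces. For any smooth affine $X$, Drinfeld proved that the bounded parts of $LX$ are, \'etale locally, products of a finite type scheme and an affine space \cite[Thm.~6.3]{Dr}.

The global and equivariant question comes from relative Langlands duality. In \cite[\S7.3]{BZSV}, Ben-Zvi, Sakellaridis and Venkatesh discuss Verdier duality and integration on $LX/L^+G$ under a slightly strengthened placidity hypothesis. They suggest that Drinfeld's techniques might prove placidity for all smooth $X$. General placidity statements have since been recorded on the strength of Drinfeld's theorem, see \cite[Thm.~4]{CY2} and \cite[Ex.~2.22]{LPY}, and also \cite{CY1} for symmetric varieties. We show that global presentations do not exist in general, so that these statements can only hold in a local sense. We make no claim about the sheaf-theoretic results of those papers.

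Our method has parallels with the treatment of countable Tate modules by Melani, Pourcelot and Vezzosi \cite{MPV}, which builds on \cite{BGW}. They realize these modules as the retracts of $R\lt$ in an abelian category where, for $R$ of finite type, $\prod_{\mN}R$ is compact and projective. They then control the limit of a tower of finite projective modules by splitting it into a product \cite[Prop.~2.1 and Lemma~3.3]{MPV}. We apply the second step to loop spaces, and the first has a nonlinear analogue. Splitting the tower of tangent bundles of a placid presentation produces a lattice in the tangent Tate module. Conversely, a bounded part of $LX$ is a retract of the product of a finite type scheme with $\prod_{\mN}\mathbb A^1$, and a lattice lets the retraction descend to finite levels.\\

\noindent\textbf{Outline of the paper.}
We work over an algebraically closed field $k$ of characteristic zero. Section \ref{sec:lattices} contains the linear algebra.

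In Section \ref{sec:criterion} we prove that a bounded part of $LX$ is equivariantly placid if and only if the tangent Tate module has an invariant lattice over it (Theorem \ref{thm:criterion}). In that case the transition maps can be taken to be torsors under vector bundles. It follows that, for reductive $G$, the suggestion of \cite{BZSV} becomes true after replacing $X$ by an equivariant vector bundle over it (Corollary \ref{cor:stable}).

Section \ref{sec:symmetric} decides the question for all symmetric varieties $X=G/K$ with $G$ simply connected. By Theorem \ref{thm:symmetric}, $LX$ is $L^+G$-placid if and only if each irreducible factor of $X$ is a group or one of
\[
\Spin_{n+1}/\Spin_n,\qquad \SL_n/\SO_n,\qquad \SL_{2n}/\Sp_{2n},\qquad E_6/F_4 .
\]
The answer is the same for an Iwahori subgroup in place of $L^+G$, and for the reduced loop space.

In Section \ref{sec:counterexample} we show that placidity can also fail with no equivariance requirement. The smallest of our examples is the variety of $3\times3$ idempotent matrices of rank one (Theorem \ref{thm:counter}).\\

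\noindent\textbf{Further directions.}
We do not know whether the list above is also the list of symmetric varieties whose loop space is placid without equivariance, and we have not classified the other spherical varieties. It would also be interesting to use Corollary \ref{cor:stable} to construct the duality of \cite[\S7.3]{BZSV} for every smooth affine $X$.

\section{Lattices in countable Tate modules}\label{sec:lattices}

In this section $R$ is any commutative $k$-algebra and $V$ is a finite-dimensional $k$-vector space. Our base rings will rarely be of finite type. For this reason we test Tate modules on $R$-modules, where \cite{MPV} tests them on profinite sets. Products are then compact and projective over every ring.

\subsection{Tate modules as functors}
We work with $R$-linear functors from $R$-modules to $R$-modules. Base change along $R\to R'$ means restriction to $R'$-modules. We write $V\lt$ for the functor $M\mapsto (V\otimes M)\lt$, and $V_a$ for its subfunctor $M\mapsto t^a(V\otimes M)\pt$.

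For an $R$-module $F$, put $F^*=\Hom_R(F,-)$. A functor is called \emph{compact} if it is isomorphic to $F^*$ with $F$ projective. For example, $V_a$ is compact. When $F$ is finitely generated projective, we identify $F^*$ with the module $F^\vee$.

\begin{lem}\label{lem:yoneda}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item A morphism from a compact functor to $V\lt$ lands in some $V_{-j}$.
\item Direct summands of compact functors are compact. An objectwise injective or objectwise surjective morphism between compact functors is split.
\item A natural map $\prod_{\mN}M\to M^r$ depends on only finitely many coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
By Yoneda, $\Hom(F^*,\Phi)=\Phi(F)$. This gives (a), (c), and the assertions on summands and surjections. An injection $F^*\to F'^*$ comes from a map $F'\to F$. Evaluating on the cokernel of this map shows that it is onto, so it splits.
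\end{proof}

A finitely generated projective $R\lt$-module $\cT$ defines a functor $M\mapsto \cT\otimes_{R\lt}M\lt$, again denoted $\cT$. It is a retract of some $V\lt$.

\begin{defin}
A \emph{lattice} in $\cT\subset V\lt$ is a compact subfunctor $\Lambda\subset\cT$ that contains $\cT\cap V_j$ for some $j$.
\end{defin}

This is the functorial form of the coprojective lattices of \cite{Dr}. We do not require $t\Lambda\subset\Lambda$. A matrix over $R\lt$ has poles of bounded order, so the notion does not depend on the embedding of $\cT$ as a summand. Lattices are preserved by base change, finite direct sums and $R\lt$-linear isomorphisms.

\begin{lem}\label{lem:index}
If $\Lambda\subset\Lambda'$ are lattices in $\cT$, the inclusion is split and $\Lambda'/\Lambda$ is a finitely generated projective $R$-module.
\end{lem}
\begin{proof}
By Lemma \ref{lem:yoneda}, $\Lambda'=\Lambda\oplus E^*$ with $E$ projective. For large $j$ the map $E^*\to V_{-j}/V_j$ is defined and injective. So $E$ is a summand of a finite free module.
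\end{proof}

In particular, the lattices of $V\lt$ lying between $V_e$ and $V_{-e}$ correspond to the $R$-points of the Grassmannian of $V_{-e}/V_e$.

Any two lattices $\Lambda,\Lambda'$ in $\cT$ contain a common lattice $\Lambda''$, for instance $t^j\Lambda$ with $j$ large. We define their \emph{index} by
\[
[\Lambda:\Lambda']=[\Lambda/\Lambda'']-[\Lambda'/\Lambda'']\in K_0(R).
\]
By Lemma \ref{lem:index} it is independent of $\Lambda''$, and $[\Lambda_1:\Lambda_3]=[\Lambda_1:\Lambda_2]+[\Lambda_2:\Lambda_3]$. It commutes with base change and is invariant under $R\lt$-linear isomorphisms.

\begin{lem}\label{lem:complement}
Let $V\lt=\cT\oplus\cT'$ be a decomposition of $R\lt$-modules. If $\cT$ has a lattice, so does $\cT'\oplus R\lt$.
\end{lem}
\begin{proof}
Put $W=V\oplus k$ and $\cT''=\cT'\oplus R\lt$, and let $p$ be the projector of $W\lt$ onto $\cT$ along $\cT''$. Let $\Lambda$ be a lattice in $\cT$. For large $j$ we have $V_{-j}=\Lambda\oplus E^*$, where $E$ is a summand of $R^{(\mN)}$. Hence $W_{-j}=\Lambda\oplus B$ with $B\cong(E\oplus R^{(\mN)})^*$. By the Eilenberg swindle $E\oplus R^{(\mN)}\cong R^{(\mN)}$, so $B(M)\cong\prod_{\mN}M$. Let $B_n\subset B$ be defined by the vanishing of the first $n$ coordinates.

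Choose $i$ with $p(W_i)\subset\Lambda$. By Lemma \ref{lem:yoneda}(c) there is an $n$ with $B_n\subset W_i$. Then $1-p$ is injective on $B_n$, because an element of its kernel lies in $\Lambda\cap B=0$. So $\Lambda'=(1-p)B_n$ is a compact subfunctor of $\cT''$. By Lemma \ref{lem:yoneda}(c) again, $\Lambda\oplus B_n$ contains some $W_l$. Applying $1-p$ gives $\cT''\cap W_l\subset\Lambda'$.
\end{proof}

\subsection{Tate modules without lattices}
Let $R_0=\{f\in k[s] : f(0)=f(1)\}$ be the ring of the nodal curve, and put
\[
\cM=\{f\in k[s,t^{\pm1}] : f(1,t)=t\,f(0,t)\}.
\]
This is the line bundle on $\Spec R_0[t^{\pm1}]$ obtained from the trivial bundle on the normalization by gluing with $t$. It is generated by the two sections $1-s+st$ and $s(1-s)$, since they have no common zero. We use the same letter for its pullbacks.

\begin{prop}\label{prop:nodal}
Let $D$ be a smooth $k$-algebra and $R=R_0\otimes D$. Let $E_j$, for $j\in\mathbb Z$, be finitely generated projective $D$-modules, almost all zero. If the $R\lt$-module $\cT=\bigoplus_jE_j\otimes_D\cM^{\otimes j}$ has a lattice, then $\sum_j j\,[E_j]=0$ in $K_0(D)$.
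\end{prop}
\begin{proof}
Let $\Lambda$ be a lattice. Over $D[s]$ the module $\cT$ becomes $\bigoplus_j E_j[s]\lt$, which has the lattice $\Sigma=\bigoplus_jE_j[s]\pt$. We also write $\Sigma$ for its specializations. Let $\Lambda_0,\Lambda_1\subset\bigoplus_jE_j\lt$ be the specializations of $\Lambda$ at $s=0$ and $s=1$. Since $D$ is regular, $K_0(D[s])=K_0(D)$, and therefore $[\Lambda_0:\Sigma]=[\Lambda_1:\Sigma]$.

The two specializations agree on $R$. So $\Lambda_1=g\Lambda_0$, where the gluing map $g$ is multiplication by $t^j$ on $E_j\lt$. Hence $[\Lambda_1:g\Sigma]=[\Lambda_0:\Sigma]=[\Lambda_1:\Sigma]$. This gives $0=[\Sigma:g\Sigma]=\sum_jj\,[E_j]$.
\end{proof}

\begin{rem}
Using the nodal curve to produce Tate modules without lattices is an idea of Drinfeld, who identifies the general obstruction as a class in $K_{-1}(R)$ \cite[\S3]{Dr}. Proposition \ref{prop:nodal} is an elementary instance of that obstruction.
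\end{rem}

\section{Placidity of loop spaces in terms of lattices}\label{sec:criterion}

Let $G$ be an affine algebraic group and $X$ a smooth affine $G$-variety. Let $\Gamma$ be a closed subgroup scheme of $L^+G\colon R\mapsto G(R\pt)$. Fix an equivariant closed embedding of $X$ in a representation $V$. We also regard $V_a$ as an affine group scheme, and put $X_N=LX\cap V_{-N}$. These affine schemes are $L^+G$-stable and their union is $LX$. The union of the $(X_N)_\red$ is denoted $(LX)_\red$.

A closed subscheme of $LX$ is \emph{reasonable} if it is cut out in some $X_N$ by finitely many equations. The same then holds for every larger $N$, since $X_N$ is cut out in $X_{N+1}$ by finitely many equations.

\begin{defin}
A $\Gamma$-scheme is \emph{$\Gamma$-placid} if it is a cofiltered limit of $\Gamma$-schemes of finite type along smooth affine equivariant maps. It is \emph{strongly $\Gamma$-placid} if it is the limit of a sequence of affine $\Gamma$-schemes of finite type, where each transition map is equivariant and is a torsor under a vector bundle, with $\Gamma$ acting by affine maps between fibres. An ind-scheme is \emph{(strongly) $\Gamma$-placid} if it is a filtered colimit of such schemes along finitely presented equivariant closed embeddings. We omit $\Gamma$ when it is trivial.
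\end{defin}

For $x\in LX(R)$, the \emph{tangent Tate module} is the summand $\cT_x=x^*TX$ of $V\lt$. Its value on $M$ is the set of points of $LX(R\oplus M)$ lying over $x$, where $M^2=0$. A \emph{lattice over} a closed subscheme $Y\subset X_N$ is a lattice $\Lambda$ in the tangent Tate module of the universal point of $Y$. By base change it gives a lattice $\Lambda_x\subset\cT_x$ for each $x\in Y(R)$. If $Y$ is $\Gamma$-stable, we call $\Lambda$ \emph{invariant} when $\gamma\Lambda_x=\Lambda_{\gamma x}$ for all $R$, all $x\in Y(R)$ and all $\gamma\in\Gamma(R)$.

\begin{thm}\label{thm:criterion}
For a $\Gamma$-stable reasonable subscheme $Y\subset LX$, the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $Y$ is $\Gamma$-placid.
\item There is a $\Gamma$-invariant lattice over $Y$.
\item $Y$ is strongly $\Gamma$-placid.
\end{enumerate}
\end{thm}

The implication (c)$\Rightarrow$(a) is trivial. We prove the other two in turn.

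\subsection{From a presentation to a lattice}

\begin{proof}[Proof of \upshape(a)$\Rightarrow$(b)]
Write $Y=\lim Y_i$. We may assume that all $Y_i$ lie over one of them, $Y_0$. The $\cO(Y)$-module $F=\Omega_{Y/Y_0}$ is the filtered colimit of the pullbacks of the $\Omega_{Y_i/Y_0}$. The transition maps are smooth and $Y$ is affine, so these pullbacks are finitely generated projective and the maps between them are split injective. The algebra $\cO(Y)$ is countably generated, so $F$ is the union of an increasing sequence of them. Splitting this sequence shows that $F$ is projective.

Thus $\Lambda=F^*$ is a compact subfunctor of $\cT$. It consists of the tangent vectors to $Y$ that map to zero in $Y_0$, so it is invariant. Inside $\cT\cap V_{-N}$, for $N$ large, it is defined by the vanishing of finitely many $1$-forms. These are the differentials of the equations of $Y$ in $X_N$, together with generators of the pullback of $\Omega_{Y_0}$. They involve the differentials of only finitely many coordinates of $V_{-N}$. Hence $\Lambda\supset\cT\cap V_j$ for large $j$.
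\end{proof}

\subsection{Loop spaces as retracts}
The constructions of this subsection need not be equivariant. Choose a splitting $X\times V=TX\oplus\cN$. Adding a trivial representation to $V$ does not change the $X_N$ and adds a trivial line bundle to $\cN$. We do this once, so that Lemma \ref{lem:complement} applies to $\cN$.

The map $\varphi\colon\cN\to V$, $(x,n)\mapsto x+n$, is \'etale along the zero section $X$. Choose a function on $\cN$ that equals $1$ on $X$ and vanishes where $\varphi$ is not \'etale. Let $U$ be its nonvanishing locus. Then $U$ is affine, it contains $X$, and $\varphi\colon U\to V$ is \'etale. The bundle projection is an idempotent map $\rho\colon U\to U$ with image $X$.

The coordinate vector fields of $V$ lift to commuting derivations $\partial_i$ of $\cO(U)$. Let $P\colon U\to\mathrm{End}(V)$ be the Jacobian matrix of $\varphi\rho$ with respect to these derivations. For $x\in X$, the matrix $P(x)$ is the projector onto $T_xX$ along $\cN_x$.

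By \cite[Tag 00U9]{Stacks} we can write
\[
U=\{(z,y)\in V\times\mathbb A^c : f(z,y)=0\},\qquad \varphi(z,y)=z,
\]
where $f=(f_1,\dots,f_c)$ and $J=\partial f/\partial y$ is invertible on $U$. Let $U_N\subset LU$ be the subscheme where all these coordinates have poles of order at most $N$. We write $O(t^r)$ for a quantity with entries in $t^rR\pt$. The letter $C$ denotes constants that may depend on $N$ and on the functions under consideration, but not on $R$, on the points, or on the variable exponents.

\begin{lem}\label{lem:translate}
Fix $N\geq0$. For large $a$ there is an action $(u,v)\mapsto u\dotplus v$ of $V_a$ on $U_N$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\varphi(u\dotplus v)=\varphi(u)+v$.
\item For $g\in\cO(U)$ and $v\in V_b(R)$ with $b\geq a$, we have
\[
g(u\dotplus v)=g(u)+\textstyle\sum_i(\partial_ig)(u)\,v_i+O(t^{2b-C})=g(u)+O(t^{b-C}).
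\]
\item For $r$ large, if the coordinates of $u,u'\in U_N(R)$ agree modulo $t^r$, then $u'=u\dotplus(\varphi(u')-\varphi(u))$.
\item Let $Z\subset U_N$ be cut out by finitely many equations. For large $b$ it is $V_b$-stable, and $Z\cong Z_b\times V_b$ equivariantly, with $Z_b$ affine of finite type.
\end{enumerate}
\end{lem}
\begin{proof}
There is a $d\geq0$ such that each $\partial_i$ raises the degree in $(z,y)$ by at most $d$. So $(\partial^\alpha g)(u)=O(t^{-N\deg g-Nd|\alpha|})$ for $u\in U_N(R)$. For $a>Nd$ and $v\in V_a(R)$, the Taylor series
\[
g(u\dotplus v):=\sum_\alpha(\partial^\alpha g)(u)\,\frac{v^\alpha}{\alpha!}
\]
therefore converges. By the Leibniz rule it defines a homomorphism $\cO(U)\to R\lt$. The estimate shows that this point lies in $U_N$ and satisfies (ii). The binomial formula shows that we get an action, and (i) is clear.

Let $H$ be a polynomial matrix that restricts to $J^{-1}$ on $U$. Let $u=(z,y)\in U_N(R)$ and $\bar y=y+O(t^r)$ with $r\geq0$. Then $f(z,\bar y)=J(u)(\bar y-y)+O(t^{2r-C})$ and $H(z,\bar y)=J(u)^{-1}+O(t^{r-C})$. Multiplying, we get
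\begin{equation}\label{eq:newton}
y=\bar y-H(z,\bar y)f(z,\bar y)+O(t^{2r-C}).
\end{equation}
If $f(z,\bar y)=0$ and $r>C$, iterating \eqref{eq:newton} gives $y=\bar y$. Applying this to $u'$ and $u\dotplus(\varphi(u')-\varphi(u))$ proves (iii).

Now let $\bar y$ be the part of $y$ of degree less than $r$. For $r>C$, equation \eqref{eq:newton} expresses the coefficient of $t^r$ in $y$ as a polynomial in the coefficients of $z$ and $\bar y$. By induction, $U_N$ is of finite type over $V_{-N}$.

The equations of $Z$ involve finitely many coefficients. By (ii) they are $V_b$-invariant for large $b$. Let $Z_b\subset Z$ be the locus where $\varphi(u)$ has no terms of degree $\geq b$. It is of finite type over $k$ by the previous paragraph, and the action map $Z_b\times V_b\to Z$ is an isomorphism by (i).
\end{proof}

\begin{cor}\label{cor:retract}
Every reasonable $Y\subset LX$ is a retract of a scheme $Z_b\times V_b$ with $Z_b$ affine of finite type. Moreover $Y_\red$ is reasonable.
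\end{cor}
\begin{proof}
Choose $N$ with $Y\subset U_N$, and apply Lemma \ref{lem:translate}(iv) to $Z=U_N\cap\rho^{-1}(Y)$. The ring $\cO(Z)$ is a polynomial ring over a noetherian ring, so its nilradical is finitely generated. This nilradical maps onto that of $\cO(Y)$, because $\cO(Z)\to\cO(Y)$ has the ring section $\rho^*$.
\end{proof}

\subsection{From a lattice to a presentation}

\begin{proof}[Proof of \upshape(b)$\Rightarrow$(c)]
Let $\Lambda$ be an invariant lattice over $Y$. By Lemma \ref{lem:complement}, the pullback of $\cN$ along the universal point of $Y$ has a lattice $\Lambda'$. Then $\tL=\Lambda\oplus\Lambda'$ is a lattice in $V\lt$ over $\cO(Y)$, and $P(x)\tL_x=\Lambda_x$. Fix $e\geq1$ with $V_e\subset\tL\subset V_{-e}$, and fix $N$ with $Y\subset U_N$.

\emph{Step 1: a thickening of $Y$.} Put
\[
Z=\{u\in U_N : \rho(u)\in Y,\ \ P(u)=P(\rho(u))+O(t^{2e})\}.
\]
This is cut out in $U_N$ by finitely many equations. It is stable under $\rho$, and the fixed locus of $\rho$ on it is $Y$. For $u\in Z(R)$ set $\tL_u=\tL_{\rho(u)}$. Since $t^{2e}V_{-e}\subset\tL_u$, we have
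\begin{equation}\label{eq:stable}
P(u)\tL_u\subset\tL_u.
\end{equation}
The family $\tL_u$ is a morphism from $Z=\lim_bZ/V_b$ to a Grassmannian, so it factors through $Z/V_b\cong Z_b$ for some large $b$. Fix such a $b$.

For $m\geq b+e$, let $Q_m$ be the total space of the vector bundle $V_b/t^m\tL$ on $Z_b$. It is affine of finite type. By Lemma \ref{lem:translate}(iv), $Q_m(R)$ is the quotient of $Z(R)$ by the relation $u\sim u\dotplus\lambda$ for $\lambda\in t^m\tL_u(R)$. We have $t^{m+2e}\tL\subset t^m\tL$, and we let $m$ run through the large multiples of $2e$. Then $Z=\lim_mQ_m$, because $V_{m+e}\subset t^m\tL\subset V_{m-e}$.

\emph{Step 2: the retraction descends.} Let $u\in Z(R)$ and $\lambda\in t^m\tL_u(R)$. Apply Lemma \ref{lem:translate}(ii) to the coordinates of $\rho$, and then apply (iii). For large $m$ this gives $\rho(u\dotplus\lambda)=\rho(u)\dotplus w$, where $w=P(u)\lambda+O(t^{2m-C})$. Taking $m\geq C+3e$, we obtain
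\begin{equation}\label{eq:affine}
\rho(u\dotplus\lambda)=\rho(u)\dotplus w,\qquad w-P(u)\lambda\in V_{m+3e}(R)\subset t^{m+2e}\tL_u(R).
\end{equation}
By \eqref{eq:stable}, $w$ lies in $t^m\tL_{\rho(u)}(R)$. So $\rho$ induces an idempotent endomorphism $\rho_m$ of $Q_m$.

Let $Y_m\subset Q_m$ be the fixed locus of $\rho_m$. It is closed, hence affine of finite type. Fixed loci commute with limits, so $Y=\lim_mY_m$. The map $Y(R)\to Y_m(R)$ is onto for every $R$, since a fixed class that contains $u$ also contains $\rho(u)$.

\emph{Step 3: equivariance.} We claim that $x,x'\in Y(R)$ have the same image in $Y_m$ if and only if
\begin{equation}\label{eq:relation}
x'-x\in t^m\Lambda_x(R)+V_{m+e}(R),
\end{equation}
the difference being taken in $V\otimes R\lt$.

Suppose that $x'=x\dotplus\lambda$ with $\lambda\in t^m\tL_x(R)$. Both points are fixed by $\rho$, so \eqref{eq:affine} gives $x'-x\in P(x)\lambda+V_{m+3e}(R)$. This implies \eqref{eq:relation}. Conversely, \eqref{eq:relation} gives $x'-x\in t^m\tL_x(R)$. The coordinates $y$ are polynomials in $z$ on $X$, so all coordinates of $x$ and $x'$ agree modulo $t^{m-C}$. For large $m$, Lemma \ref{lem:translate}(iii) then gives $x'=x\dotplus(x'-x)$. This proves the claim.

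The relation \eqref{eq:relation} is $\Gamma$-invariant, because $\Lambda$ and $V_{m+e}$ are. So $\Gamma$ acts on each $Y_m$, compatibly with the maps from $Y$ and with the transition maps.

\emph{Step 4: the transition maps.} Put $m'=m+2e$. The restriction of $Q_{m'}\to Q_m$ to $Y_m$ is a torsor under the vector bundle $t^m\tL/t^{m'}\tL$. The map $\rho_{m'}$ acts on it fibrewise, with fixed locus $Y_{m'}$. Any point of $Y_m(R)$ is the class of some $x\in Y(R)$. By \eqref{eq:affine}, $\rho_{m'}$ acts on the fibre over it by
\[
[x\dotplus\lambda]\longmapsto[x\dotplus P(x)\lambda].
\]
So $\rho_{m'}$ is an idempotent affine endomorphism of this torsor. Its fixed locus is a torsor under the image of its linear part, which is a vector bundle on $Y_m$ with fibres $t^m\Lambda_x/t^{m'}\Lambda_x$.

Finally, let $\lambda\in t^m\Lambda_x(R)$. By \eqref{eq:affine} and Step 3, the point $[x\dotplus\lambda]$ of $Y_{m'}$ is the class of any $x'\in Y(R)$ with $x'-x-\lambda\in V_{m'+e}(R)$. Hence $\gamma[x\dotplus\lambda]=[\gamma x\dotplus\gamma\lambda]$ for $\gamma\in\Gamma(R)$, and $\Gamma$ acts by affine maps.
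\end{proof}

\begin{cor}\label{cor:ind}\leavevmode
\begin{enumerate}[label=\upshape(\arabic*)]
\item $LX$ is $\Gamma$-placid if and only if there is an invariant lattice over each $X_N$. In that case $LX$ and $(LX)_\red$ are strongly $\Gamma$-placid.
\item $(LX)_\red$ is $\Gamma$-placid if and only if there is an invariant lattice over each $(X_N)_\red$.
\end{enumerate}
\end{cor}
\begin{proof}
The schemes $(X_N)_\red$ are reasonable by Corollary \ref{cor:retract}. They are $\Gamma$-stable, since $\Gamma$ is reduced in characteristic zero. Lattices restrict to closed subschemes. So Theorem \ref{thm:criterion} gives both ``if'' statements and the last sentence of (1).

Conversely, let $(Y_\alpha)$ be a $\Gamma$-placid presentation of $(LX)_\red$. Given $N$, quasi-compactness provides inclusions
\[
(X_N)_\red\subset Y_\alpha\subset(X_{N'})_\red\subset Y_\beta .
\]
The ideal of $Y_\alpha$ in $Y_\beta$ is finitely generated, hence so is its ideal in $(X_{N'})_\red$. Thus $Y_\alpha$ is reasonable. It has an invariant lattice by Theorem \ref{thm:criterion}, which we restrict to $(X_N)_\red$. The same argument applies to $LX$.
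\end{proof}

\begin{cor}\label{cor:stable}
If $TX\cong X\times W$ equivariantly for a representation $W$, then $LX$ is strongly $L^+G$-placid. If $G$ is reductive, every smooth affine $G$-variety carries an equivariant vector bundle whose total space has a strongly $L^+G$-placid loop space.
\end{cor}
\begin{proof}
In the first case $W_0\subset W\lt$ is an invariant lattice. For the second, take the normal bundle of $X$ in $V$. Exact sequences of equivariant vector bundles on an affine variety split when $G$ is reductive. So the tangent bundle of the total space is equivariantly trivial with fibre $V$.
\end{proof}

\begin{rem}
Lemma \ref{lem:translate} is a form of the implicit function argument behind Drinfeld's local theorem. Drinfeld also observed that a scheme which is locally a product of a finite type scheme and an affine space need not be one globally, and he related this to $K_{-1}$ \cite[\S6]{Dr}. The main new point in Theorem \ref{thm:criterion} is that a lattice suffices, globally and equivariantly.
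\end{rem}

\section{Classification in the symmetric case}\label{sec:symmetric}

Let $G$ be a simply connected semisimple group with an involution $\theta$, and let $K=G^\theta$. The group $K$ is connected \cite{St}. The variety $X=G/K$ is a product of irreducible factors. Each factor is either a simple group $H=(H\times H)/H$, or comes from a nontrivial involution of a simple group.

\begin{thm}\label{thm:symmetric}
Let $\Gamma\subset L^+G$ be a closed subgroup scheme that contains a maximal torus of $G$, for example $L^+G$ or an Iwahori subgroup. The following are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $LX$ is strongly $L^+G$-placid.
\item $LX$ is $\Gamma$-placid.
\item $(LX)_\red$ is $\Gamma$-placid.
\item Each irreducible factor of $X$ is a group, a quadric $\Spin_{n+1}/\Spin_n$, or one of $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$, $E_6/F_4$.
\end{enumerate}
\end{thm}

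We first construct lattices on the varieties in (iv). We then derive a necessary condition on roots, and compare the two.

\subsection{Lattices on invariant hypersurfaces}

\begin{prop}\label{prop:hyper}
Let $V$ be a representation of an affine algebraic group $H$, let $f$ be an invariant homogeneous polynomial of degree $d>0$, and let $X=\{f=1\}$. Suppose that there is a homogeneous polynomial $f^\vee$ of positive degree on $V^\vee$ with $f^\vee(df_x)=1$ for all $x\in X$. Then there is an $L^+H$-invariant lattice over every $X_N$.
\end{prop}
\begin{proof}
Let $x\in X_N(R)$ and put $\ell=d^{-1}df_x$. By Euler's identity $\ell(x)=1$. So $X$ is smooth, and $p(v)=v-\ell(v)x$ is a projector of $V\lt$ onto $\cT_x=\ker\ell$. Define
\[
B(M)=\{v\in V_0(M) : \ell(v)\in t^{-1}M[t^{-1}]\},\qquad \Lambda_x=p(B).
\]
This construction commutes with base change and with the action of $L^+H$. Clearly $\Lambda_x\supset\cT_x\cap V_0$. It remains to show that $B$ is compact and that $p$ is injective on $B$. Choose $j\geq0$ with $\ell=O(t^{-j})$.

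The functor $B$ is the kernel of the map $\beta\colon V_0(M)\to M\pt$ that sends $v$ to $\ell(v)$ minus its polar part. By Lemma \ref{lem:yoneda}(b), $B$ is compact if $\beta$ is onto. We have $\beta(gx)=g$ for $g\in t^NM\pt$. So it suffices to treat the induced map $(V_0/V_{N+j})(M)\to M\pt/t^N$. This is given by a finite matrix over $R$, so we may check surjectivity over each residue field $\kappa$. There the equation $f^\vee(df_x)=1$ shows that some entry of $\ell$ is not in $t\kappa\pt$. Hence $\ell(V_0(\kappa))\supset\kappa\pt$, as required.

An element of $B\cap\ker p$ has the form $gx$, with $g\in Mt^{-1}\oplus\dots\oplus Mt^{-j}$ and $gx\in V_0(M)$. The map $g\mapsto gx$, with values in $(V_{-N-j}/V_0)(M)$, is again given by a finite matrix. It is injective over each residue field, because $f(gx)=g^d$ has a pole when $g\neq0$. It is therefore split injective, and $g=0$.
\end{proof}

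\begin{rem}
The proposition also covers the spherical varieties $\SL_n/\SL_{n-1}$, $G_2/\SL_3$ and $\Spin_7/G_2$, since they are quadrics.
\end{rem}

\subsection{An obstruction from imaginary roots}
We use standard facts on involutions, for which see \cite{St} and \cite[Ch.~X]{Hel}. Write $\fg=\fk\oplus\fp$ for the eigenspace decomposition, so that $TX=G\times^K\fp$. Let $T_K$ be a maximal torus of $K$. Its centralizer $T$ is a $\theta$-stable maximal torus of $G$, and $\theta$ acts on the roots of $T$ by a diagram automorphism. A root $\alpha$ is \emph{imaginary} if $\theta\alpha=\alpha$. In that case $\theta$ acts on $\fg_\alpha$ by a sign $\varepsilon(\alpha)$, and $\alpha$ is \emph{noncompact} if $\varepsilon(\alpha)=-1$.

\begin{prop}\label{prop:roots}
If $(LX)_\red$ is $T_K$-placid, then
\begin{equation}\label{eq:even}
\langle\beta,\alpha^\vee\rangle\text{ is even whenever $\alpha,\beta$ are imaginary and $\alpha$ is noncompact.}
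\end{equation}
\end{prop}
\begin{proof}
Let $\alpha$ be noncompact imaginary. Its coroot takes values in $T_K$, so the root homomorphism $\SL_2\to G$ induces a map $\iota\colon\SL_2/\mathbb G_m\to X$. The torus $S=(T_K\cap\ker\alpha)^\circ$ centralizes this $\SL_2$, so it fixes the image of $\iota$ pointwise.

We identify $\SL_2/\mathbb G_m$ with the variety of $2\times2$ idempotents of rank one. Its tautological line bundle $\cL$ is the homogeneous bundle of weight $1$. For a character $\chi$ of $S$, the $\chi$-weight summand of $\iota^*TX$ is
\[
\textstyle\bigoplus_j\fp_{\chi,j}\otimes\cL^{\otimes j},
\]
where $\fp_{\chi,j}$ is the subspace of the weight space $\fp_\chi$ on which $\alpha^\vee$ has weight $j$.

The line bundle $\cM$ over $R_0\lt$ has two generators, so it is the image of a $2\times2$ idempotent. Composing this point of $\SL_2/\mathbb G_m$ with $\iota$ gives an $S$-fixed point $x\in LX(R_0)$. The ring $R_0$ is reduced, so Corollary \ref{cor:ind} gives an $S$-stable lattice $\Lambda\subset\cT_x$.

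We check that $\Lambda$ is the sum of its weight components. Let $v=\sum_\chi v_\chi\in\Lambda(M)$. Acting by the universal point of $S$ gives $\sum_\chi v_\chi\otimes\chi\in\Lambda(M\otimes\cO(S))$. Taking the coefficient of $\chi$ gives $v_\chi\in\Lambda(M)$. So each weight summand of $\cT_x$ has a lattice. Let $h\in\fk$ be the derivative of $\alpha^\vee$. Proposition \ref{prop:nodal}, with $D=k$, now gives
\[
\tr(h\mid\fp_\chi)=\textstyle\sum_jj\dim\fp_{\chi,j}=0 .
\]
Also $\tr(h\mid\fg_\chi)=0$, since $\fg_\chi$ is an $\SL_2$-module. Hence $\tr(h\theta\mid\fg_\chi)=0$ for every $\chi$.

Let $\beta$ be imaginary with $\langle\beta,\alpha^\vee\rangle$ odd, and take $\chi=\beta|_S$. The involution $\theta$ permutes the root spaces, and $h$ kills $\ft$. So only the imaginary roots $\gamma$ with $\gamma|_S=\chi$ contribute to the last trace. For such a root, $\gamma-\beta$ vanishes on $\operatorname{Lie}S$ and on $\ft\cap\fp$, so it is a multiple of $\alpha$. The multiple is an integer, because $\alpha$ is primitive in the root lattice. Thus these roots form the $\alpha$-string through $\beta$, and
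\[
\tr(h\theta\mid\fg_\chi)=\textstyle\sum_\gamma\varepsilon(\gamma)\langle\gamma,\alpha^\vee\rangle .
\]
The signs alternate along the string, since $\varepsilon(\alpha)=-1$. The pairings are either $-1,1$ or $-3,-1,1,3$. So the sum is $\pm2$ or $\pm4$, a contradiction.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is part of Corollary \ref{cor:ind}.

For (iv)$\Rightarrow$(i), it suffices by Corollary \ref{cor:ind} to find invariant lattices for each factor, and then to take their direct sum. The tangent bundle of a group is equivariantly trivial, so Corollary \ref{cor:stable} applies to group factors. The other four families are hypersurfaces $\{f=1\}$. Here $f$ is, respectively, a nondegenerate quadratic form, the determinant of a symmetric matrix, the Pfaffian, and the norm of the Albert algebra (see \cite{SV} for the last one). Identify $V^\vee$ with $V$ by the polar form or the trace form. For $x\in X$, the vector $df_x$ is then a fixed nonzero multiple of $x$ in the first case, and of $x^{-1}$ in the others. So a multiple of $f$ serves as $f^\vee$, and Proposition \ref{prop:hyper} applies.

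Now assume (iii). After conjugating $\Gamma$ by an element of $G$, we may assume that it contains $T$. So \eqref{eq:even} holds. This condition passes to the factors, and we may assume that $G$ is simple and $\theta\neq\mathrm{id}$.

Suppose first that $\theta$ fixes every root. Then some root is noncompact. Any noncompact root $\alpha$ is simple for a suitable base, and by \eqref{eq:even} each of its neighbours $\beta$ in the Dynkin diagram satisfies $\langle\beta,\alpha^\vee\rangle=-2$. So either $G=\SL_2$ and $X$ is a quadric surface, or $G$ has type $B_n$ and $\alpha$ is short. In the second case all long roots are compact. The short roots are linked to one another by adding long roots, so they are all noncompact. Hence $\fk=\mathfrak{so}_{2n}$ and $X$ is a quadric.

Suppose next that $\theta$ induces a nontrivial diagram automorphism. In type $A$, Cartan's classification leaves only $\SL_n/\SO_n$ and $\SL_{2n}/\Sp_{2n}$. In type $D_n$ with $n\geq4$, the imaginary roots form a system of type $D_{n-1}$. In type $E_6$ they form a system of type $D_4$. In both cases every imaginary root pairs to $-1$ with another one. So by \eqref{eq:even} there are no noncompact imaginary roots. Therefore $\dim\fp$ is $\dim(\ft\cap\fp)$ plus half the number of non-imaginary roots. This equals $2n-1$ in type $D_n$ and $26$ in type $E_6$.

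The outer involutions in type $D_n$ have $\fk=\mathfrak{so}_a\oplus\mathfrak{so}_{2n-a}$ with $a$ odd, and $\dim\fp=a(2n-a)$. So $a\in\{1,2n-1\}$ and $X$ is a quadric. The outer involutions in type $E_6$ have $\fk=\mathfrak f_4$ or $\mathfrak{sp}_8$, and $\dim\fp=26$ or $42$. So $X=E_6/F_4$.
\end{proof}

\section{Counter-example to placidity in the non-equivariant case}\label{sec:counterexample}

The obstruction of Section \ref{sec:symmetric} used fixed points of a torus. In this section we use the determinant of the index in place of its rank, and no group action is needed.

\begin{thm}\label{thm:counter}
Let $1\leq p\leq q$ with $q\geq2$, and let $X=\GL_{p+q}/(\GL_p\times\GL_q)$. Then neither $LX$ nor $(LX)_\red$ is placid.
\end{thm}
\begin{proof}
By Corollary \ref{cor:ind} with trivial $\Gamma$, it suffices to find a reduced ring $R$ and a point $x\in LX(R)$ such that $\cT_x$ has no lattice.

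The variety $X$ parametrizes idempotent matrices $\pi$ of size $p+q$ and rank $p$. Its tangent bundle is
\[
\Hom(\operatorname{im}\pi,\ker\pi)\oplus\Hom(\ker\pi,\operatorname{im}\pi).
\]
Let $X'$ be the variety of $3\times3$ idempotents of rank one, and let $l\in K_0(X')$ be the class of its tautological line bundle. Embed $X'$ in $X$ by $\pi\mapsto\pi\oplus1_{p-1}\oplus0_{q-2}$. The image and kernel bundles restrict to the classes $l+p-1$ and $q+1-l$. Therefore
\begin{equation}\label{eq:class}
[TX|_{X'}]\in c\,(l+l^{-1})+\mathbb Z,\qquad c=q-p+2>0.
\end{equation}

Let $D=\cO(\SL_2/\mathbb G_m)$ and $R=R_0\otimes D$, which is reduced. The tautological line bundle $\cL$ generates $\operatorname{Pic}(D)\cong\mathbb Z$, and it is generated by two sections $a_0,a_1$. Let $b_0,b_1$ be the two generators of $\cM$. The sections
\[
a_0b_0,\qquad a_0b_1+a_1b_0,\qquad a_1b_1
\]
generate $\cL\otimes\cM$, because over a field the product of two nonzero linear forms is nonzero. So $\cL\otimes\cM$ is the image of a $3\times3$ idempotent over $R\lt$. This idempotent is our point $x\in LX'(R)\subset LX(R)$.

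By \eqref{eq:class}, the module $\cT_x$ is stably isomorphic to
\[
(\cL\otimes\cM)^{\oplus c}\oplus(\cL^{-1}\otimes\cM^{-1})^{\oplus c}.
\]
If $\cT_x$ had a lattice, so would its sum with any finite free $R\lt$-module. Proposition \ref{prop:nodal} would then give $c\,([\cL]-[\cL^{-1}])=0$ in $K_0(D)$. Taking determinants, $\cL^{\otimes2c}$ would be trivial, which is false.
\end{proof}

\begin{rem}
These varieties are spherical and have an invariant volume form. So the dimension torsor of \cite{Dr} is trivial on their loop spaces and does not detect the failure. The class \eqref{eq:class} has vanishing first Chern class and nonzero second Chern character. The example was suggested by the work of Kapranov and Vasserot \cite{KV2}, who relate the second Chern character of $X$ to the determinantal gerbe of its formal loop space.
\end{rem}

\end{document}
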